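# A short proof of Bezdek's contact number bounds, with better constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bezdek's bounds on the number of touching pairs in a packing of $n$ unit balls in $\mathbb R^3$. The main step is to rotate a twelve-ball kissing configuration at random. This replaces all the packing-density estimates in the earlier proofs, and it improves the best known upper bound from $6n-0.926\,n^{2/3}$ to $6n-\frac32n^{2/3}$. The two statements about lattices follow by counting lines.

## 1. Introduction

We identify a packing of unit balls with its set of centres. Thus a *packing* is a finite set $X\subset\mathbb R^3$ whose points are at mutual distance at least $2$. A *contact* is a pair of points of $X$ at distance exactly $2$, and $c(X)$ is the number of contacts.

Let $C(n)$ be the maximum of $c(X)$ over packings of $n$ points. For a lattice $\Lambda$ whose shortest non-zero vectors have length $2$, let $C_\Lambda(n)$ be the maximum over $n$-point sets $X\subset\Lambda$. We write $C_{\rm fcc}(n)$ when $\Lambda$ is the face-centred cubic lattice.

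**Theorem.**

1. $C(n)<6n-\frac32\,n^{2/3}$ for all $n\ge1$.
2. $C_\Lambda(n)\le 6n-6\,n^{2/3}$ for all $n\ge1$ and every lattice $\Lambda\subset\mathbb R^3$ whose shortest non-zero vectors have length $2$.
3. If $n=k(2k^2+1)/3$ with $k\ge2$, then $C(n)\ge C_{\rm fcc}(n)>6n-\sqrt[3]{486}\,n^{2/3}$.

### Previous results

The main theorem of Bezdek [2, Theorem 1.1] consists of the bounds
$$C(n)<6n-0.695\,n^{2/3},\qquad C_\Lambda(n)<6n-\frac{3\sqrt[3]{18\pi}}{\pi}\,n^{2/3}=6n-3.665\ldots n^{2/3}$$
for $n\ge2$, together with part 3. The theorem above therefore contains it in full.

Bezdek and Reid [3] improved $0.695$ to $0.926$. To my knowledge this is the best previous constant, and it is the one quoted by Strachan [8] in September 2026. For the face-centred cubic lattice, Strachan proved
$$C_{\rm fcc}(n)\le 6n-\frac{6}{\sqrt[6]2}\,n^{2/3}=6n-5.345\ldots n^{2/3}$$
for all $n$. He also determined the asymptotics $C_{\rm fcc}(n)=6n-(6\sqrt[3]2+o(1))n^{2/3}$, which for this lattice and large $n$ are sharper than parts 2 and 3.

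### What is assumed

Call a set of unit vectors a *kissing set* if its points are at mutual Euclidean distance at least $1$, that is, at mutual angle at least $60^\circ$. The proof quotes only two classical facts.

* **The kissing number** (Schütte and van der Waerden [7]). The largest kissing sets in $\mathbb R^3$ have exactly $12$ elements.
* **The isoperimetric inequality** (see [6]). If a finite union of closed balls in $\mathbb R^3$ has volume $\frac{4\pi}3r^3$, then its boundary has area at least $4\pi r^2$.

### What is new

The proof in [2] uses both of these facts. It also uses:

* the Böröczky–Szabó estimate for the distance to a fourteenth ball;
* a volume bound for truncated Voronoi cells;
* Molnár's density bound for spherical caps;
* a numerical case analysis by the number of neighbours of a ball;
* for lattices, Voronoi's theorem on obtuse superbases and a second surface-area computation.

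The proof in [3] has the same structure, with two stronger results of Hales in place of the first two items.

The proof below needs none of the five items. For part 1 we keep Bezdek's plan [1, 2] of enlarging the balls and estimating the surface area of their union. The new step is the lemma in Section 2. It proves the conjecture on spherical caps posed in [2, Section 3.2], where Bezdek proposed it as a route to a better bound. Its proof is an averaging argument of the kind used for the Bassalygo–Elias inequality in coding theory.

Part 2 applies the standard projection method of Loomis and Whitney [5] directly to an arbitrary lattice, and we include the proof of their inequality. Part 3 uses Bezdek's octahedron, with the contacts counted by direction.

## 2. Arbitrary packings

Let $\sigma$ be the area measure on the unit sphere $S^2$, normalised so that $\sigma(S^2)=1$. For a kissing set $A$, let
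$$U(A)=\{u\in S^2:\ |u-a|\ge1\text{ for all }a\in A\}.$$
These are the directions in which there is room for one more touching ball.

**Lemma.** *Every kissing set $A$ satisfies $\sigma(U(A))\le 1-|A|/12$.*

*Proof.* Fix a kissing set $K$ with $12$ elements. For every rotation $\rho$, the sets $A$ and $\rho K\cap U(A)$ are disjoint, and their union is a kissing set. Hence
$$|\rho K\cap U(A)|\le 12-|A|.$$
Choose $\rho\in SO(3)$ uniformly at random. For each $v\in K$ the point $\rho v$ is uniformly distributed on $S^2$, so the left side has expectation $12\,\sigma(U(A))$. ∎

**Proof of part 1.** Let $X$ be a packing of $n$ points. For each $x\in X$, the set
$$A_x=\{(y-x)/2:\ y\in X,\ |y-x|=2\}$$
is a kissing set, and $\sum_{x\in X}|A_x|=2c(X)$.

Let $W$ be the union of the closed balls of radius $2$ centred at the points of $X$. Its interior contains the $n$ non-overlapping closed unit balls of the packing, so its volume exceeds $\frac{4\pi}{3}n$. By the isoperimetric inequality, $\operatorname{area}(\partial W)>4\pi n^{2/3}$.

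Every point of $\partial W$ has the form $x+2u$ with $x\in X$ and $u\in S^2$, and it is at distance at least $2$ from every point of $X$. Applying this to the points $x+2a$ with $a\in A_x$ gives $u\in U(A_x)$. A sphere of radius $2$ has area $16\pi$, so the lemma yields
$$4\pi n^{2/3}<\operatorname{area}(\partial W)\le16\pi\sum_{x\in X}\Bigl(1-\frac{|A_x|}{12}\Bigr)=\frac{8\pi}{3}\bigl(6n-c(X)\bigr).$$
Hence $c(X)<6n-\frac32n^{2/3}$. ∎

## 3. Lattice packings

**Proof of part 2.** Let $\pm v_1,\dots,\pm v_m$ be the vectors of length $2$ in $\Lambda$. Their halves form a kissing set, so $m\le6$. No four of the $v_i$ lie in a plane through the origin, since among eight vectors in a plane some two make an angle of at most $45^\circ$. If $m<6$, add vectors $v_{m+1},\dots,v_6\in\mathbb R^3$ in general position. We now have six pairwise non-parallel vectors, no four of them coplanar.

These six vectors can be split into two bases of $\mathbb R^3$. Indeed, each of the $15$ pairs lies in at most one coplanar triple, so there are at most $5$ coplanar triples. Each of these rules out only one of the $10$ splittings into two triples. Relabel so that $v_1,v_2,v_3$ and $v_4,v_5,v_6$ are bases.

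Let $X\subset\Lambda$ have $n$ points, and let $p_i$ be the number of lines parallel to $v_i$ that meet $X$. Every contact is parallel to some $v_i$, and a line containing $q\ge1$ points of $X$ carries at most $q-1$ contacts. Therefore
$$c(X)\le\sum_{i=1}^6(n-p_i).\tag{1}$$

Slice $X$ into layers $X_t$ by planes parallel to $v_1$ and $v_2$. Suppose that $X_t$ meets $a_t$ lines parallel to $v_1$ and $b_t$ lines parallel to $v_2$, so that $\sum_t a_t=p_1$ and $\sum_t b_t=p_2$. Then $|X_t|\le a_tb_t$ and $|X_t|\le p_3$. By Cauchy–Schwarz,
$$n=\sum_t|X_t|\le\sum_t\sqrt{a_tb_tp_3}\le\sqrt{p_1p_2p_3},$$
which is the Loomis–Whitney inequality. The inequality of arithmetic and geometric means now gives $p_1+p_2+p_3\ge3n^{2/3}$. In the same way $p_4+p_5+p_6\ge3n^{2/3}$. By (1), $c(X)\le6n-6n^{2/3}$. ∎

## 4. The construction

**Proof of part 3.** After scaling by $1/\sqrt2$, the face-centred cubic lattice consists of the points of $\mathbb Z^3$ with even coordinate sum. Contacts are then the pairs that differ by $\pm e_i\pm e_j$ with $i\ne j$. The set
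$$X=\{x\in\mathbb Z^3:\ |x_1|+|x_2|+|x_3|\le k-1,\quad x_1+x_2+x_3\equiv k-1\pmod 2\}$$
lies in a translate of this lattice.

Consider the layer $x_3=t$, where $|t|\le k-1$, and put $s=k-|t|$. Use the coordinates $a=x_1+x_2$ and $b=x_1-x_2$. Since $|x_1|+|x_2|=\max(|a|,|b|)$, the layer is the $s\times s$ grid
$$a,b\in\{-(s-1),\,-(s-3),\,\dots,\,s-1\}.$$
Adding $e_1+e_2$ increases $a$ by $2$ and fixes $b$. So the layer has $s^2$ points and $s^2-s$ contacts parallel to $e_1+e_2$.

As $t$ varies, $s$ runs through $1,2,\dots,k,\dots,2,1$. Hence
$$|X|=\sum s^2=\frac{k(2k^2+1)}3=n,\qquad \sum s=k^2,$$
and $X$ has $n-k^2$ contacts parallel to $e_1+e_2$. Permutations and sign changes of the coordinates preserve $X$ and act transitively on the six contact directions. Thus $X$ has $6n-6k^2$ contacts.

Finally, $k^3<\frac32n$ gives $6k^2<6\bigl(\tfrac32n\bigr)^{2/3}=\sqrt[3]{486}\,n^{2/3}$. The inequality $C(n)\ge C_{\rm fcc}(n)$ holds by definition. ∎

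This completes the proof of the theorem.

## 5. Two further consequences

Nothing in this section is used above.

**Bezdek's conjecture on caps.** Let $A$ be a non-empty kissing set. The conjecture in [2, Section 3.2] concerns the total area of the caps of angular radius $\pi/6$ centred at the points of $A$, divided by the area of the union of the concentric open caps of radius $\pi/3$. It asserts that this ratio is at most $6(1-\sqrt3/2)$, with equality when $|A|=12$.

The numerator is $2\pi(1-\sqrt3/2)|A|$. The union is $S^2\setminus U(A)$, which by the lemma has area at least $\pi|A|/3$, with equality when $|A|=12$. This proves the conjecture.

**Packing density and higher dimensions.** Let $\tau_d$ be the kissing number and $\delta_d$ the maximum density of a packing of unit balls in $\mathbb R^d$, where $d\ge 2$. The proof of the lemma gives $\sigma(U(A))\le1-|A|/\tau_d$ on $S^{d-1}$.

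Bezdek [1] (see also [2, Section 3.2]) proved that, for any packing of $n$ unit balls in $\mathbb R^d$, the union $W$ of the concentric balls of radius $2$ has volume greater than $n/\delta_d$ times that of the unit ball. With this volume bound and the isoperimetric inequality in $\mathbb R^d$, the argument of Section 2 gives
$$(n/\delta_d)^{(d-1)/d}<2^{d-1}\bigl(n-2c(X)/\tau_d\bigr),$$
that is,
$$c(X)<\frac{\tau_d}{2}\,n-\frac{\tau_d}{2^d}\Bigl(\frac n{\delta_d}\Bigr)^{(d-1)/d}.$$
The subtracted term is $\tau_d$ times the one in the general bound from [1], as stated in [2, Section 1]. For $d=3$, Hales's theorem $\delta_3=\pi/\sqrt{18}$ [4] then gives
$$C(n)<6n-1.8326\,n^{2/3},$$
the bound that [2] obtained conditionally on the conjecture.
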